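\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CT}{\mathcal{T}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\PPi}{\boldsymbol{\Pi}}

\title{A commutator proof of the counterterm-free formula\\ for tree-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

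\begin{document}
\maketitle

\begin{abstract}
Bruned and Nadeem proved a version for decorated trees of the counterterm-free formula behind the spectral gap estimates of Linares, Otto, Tempelmayr and Tsatsoulis. We give a short proof of their theorem. We observe that their map $d\Gamma$, which is defined through a projection, is a commutator. This yields a closed formula for the increment of the Malliavin derivative of the model, valid at every point and for every preparation map. The theorem follows from it by the Leibniz rule. The proof uses one renormalised model instead of two, and one hypothesis fewer.
\end{abstract}

\tableofcontents

\section{Introduction}

The theory of regularity structures \cite{reg} separates the study of a singular SPDE into a deterministic fixed point problem and the construction of a random model $(\Pi_x,\Gamma_{yx})$. The components $\Pi_x\tau$ of the model are indexed by decorated trees. They are built from a mollified noise $\xi$, and they contain counterterms which diverge when the mollification is removed. These counterterms are described in \cite{BHZ}, and recursively, by means of a preparation map $R$, in \cite{BR18}. The first general convergence proof \cite{CH16} used Feynman diagrams.

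Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} replaced the diagrams by an induction, working with multi-indices for the quasilinear equation
\begin{equation}\label{eq:quasi}
(\partial_0-\partial_1^2)u=a(u)\,\partial_1^2u+\xi .
\end{equation}
A spectral gap inequality reduces their estimates to bounds on the Malliavin derivative $\delta\Pi_x$. The induction closes because a suitable increment of $\delta\Pi_x$ satisfies an identity in which no counterterm appears. Bruned and Nadeem \cite{BN} established this identity for decorated trees. General convergence theorems based on the spectral gap were then proved by Hairer and Steele \cite{HS} and by Bailleul and Hoshino \cite{BH}. Recently, Bruned and Minguella \cite{BM} showed that the map $d\Gamma$ of \cite{BN} underlies all these proofs, and gave it a Hopf algebraic interpretation. They also extended an identity of \cite{BN} to derivatives, following the steps of the original proof.

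The purpose of this note is to give a simpler proof of the main result of \cite{BN}. Like that result, the note is algebraic and contains no stochastic estimate. Let $\Xi_0$ and $\Xi_1$ be the symbols for $\xi$ and for its perturbation $\delta\xi$. Let $D_\Xi$ be the derivation which changes $\Xi_0$ into $\Xi_1$, and let $\CQ_0$ be the projection which kills the trees containing $\Xi_1$. The objects of \cite{BN} are
\[
d\Gamma_{yx}=\CQ_0\,\Gamma_{yx}H_xD_\Xi ,\qquad
F_{xy}=\delta\Pi_x-\Pi_y\,d\Gamma_{yx},
\]
where the map $H_x$, recalled in \eqref{eq:H}, shortens Taylor expansions at $x$. The main result \cite[Theorem 4.6 and Corollary 4.7]{BN} states that, when the counterterms have the form expected for \eqref{eq:quasi},
\begin{equation}\label{eq:intro-main}
\Big(F_{xy}\Big[\CI_2(\tau)\prod_i\CI(\tau_i)\Big]\Big)(y)
=\big(\partial_1^2F_{xy}\CI(\tau)\big)(y)\,\prod_i\big(\Pi_x\CI(\tau_i)\big)(y).
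\end{equation}

The proof in \cite{BN} builds two models on the trees containing $\Xi_1$, compares them, and shows that one of them intertwines $\delta$ with $D_\Xi$. It then removes $\CQ_0$ on the diagonal by a degree argument \cite[Theorem 4.5]{BN}, under the further hypothesis $R\CQ_0=\CQ_0R$. An induction on the number of factors gives the product in \eqref{eq:intro-main}. Finally, $\partial_1^2$ is extracted by commuting abstract derivatives through each constituent of $d\Gamma_{yx}$.

We remove the projection at the start. A recentring map $G$ cuts branches off a tree and puts polynomials in their place. In $GD_\Xi\tau$, the marked noise $\Xi_1$ has either been cut off or it has survived. The terms in which it survives are those obtained by cutting first and marking afterwards, so they add up to $D_\Xi G\tau$. Hence
\begin{equation}\label{eq:intro-comm}
\CQ_0\,GD_\Xi=GD_\Xi-D_\Xi G .
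\end{equation}
We apply this to $G=\Gamma_{yx}H_x$ and use the identity $\delta\Pi_x=\Pi_xH_xD_\Xi$. The first term of the commutator cancels the Malliavin derivative, and we are left with
\begin{equation}\label{eq:intro-closed}
F_{xy}=\Pi_y\,D_\Xi\,\Gamma_{yx}.
\end{equation}
This is an equality of functions on the whole of space-time, and it needs no assumption on degrees or on the form of the counterterms. Both $\CQ_0$ and $H_x$ have disappeared, and \eqref{eq:intro-main} becomes the Leibniz rule for $D_\Xi$. The second model, the abstract derivatives and the hypothesis $R\CQ_0=\CQ_0R$ are not needed. Formula \eqref{eq:intro-closed} also gives the companion result \cite[Theorem 4.5]{BN} for general equations, including a term in $\delta\xi$ which is missing there (Remark~\ref{rem:noise}).

The definitions below are those of \cite{BN}, and every step is proved here. The identity $\delta\Pi_x=\Pi_xH_xD_\Xi$ is not new. It is the composite of \cite[Proposition 4.1]{BN} and the comparison formula of \cite[Section 3]{BN}, a formula also used in \cite{BH}. We prove it by one induction, in which the cancellation of Taylor terms is taken from \cite{BN}. The proof of \eqref{eq:intro-comm} uses that recentring commutes with integration up to polynomials. This fact comes from \cite{reg}, and is used in \cite{BM} to derive a recursion for $d\Gamma$. Identity \eqref{eq:intro-comm} is also related to the compatibility of the coaction with shifts of the noise, see for instance \cite{CFG}. To our knowledge, the expression of $d\Gamma_{yx}$ as a commutator and formula \eqref{eq:intro-closed} are new.

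Section~\ref{sec:trees} fixes the notation for trees and states the assumptions. Section~\ref{sec:models} recalls the renormalised model and computes its Malliavin derivative in Proposition~\ref{prop:derivative}. Section~\ref{sec:identities} proves \eqref{eq:intro-comm} in Lemma~\ref{lem:commutator} and \eqref{eq:intro-closed} in Theorem~\ref{thm:closed}. The identities on the diagonal follow in Theorems~\ref{thm:general} and~\ref{thm:main} and in Corollary~\ref{cor:derivative}.

\section{Decorated trees}\label{sec:trees}

We work on $\mathbb{R}^{d+1}$ with the parabolic scaling, and set $|k|=2k_0+k_1+\dots+k_d$ for $k\in\mathbb{N}^{d+1}$.

\begin{definition}
The set $T$ of \emph{decorated trees} is defined recursively as the set of commutative monomials in the \emph{generators}
\[
X_0,\dots,X_d,\qquad \Xi_0,\ \Xi_1,\qquad \CI_a(\tau)\quad(a\in\mathbb{N}^{d+1},\ \tau\in T).
\]
Its linear span $\CT$ is an algebra with unit $\one$, on which each $\CI_a$ acts linearly. The span of the monomials $X^k$ is denoted by $\bar\CT$, and its elements are called \emph{polynomials}.
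\end{definition}

As usual, $X^k$ is pictured as a node decoration and a noise $\Xi_i$ as a terminal edge. The \emph{planted tree} $\CI_a(\tau)$ is an edge with $\tau$ on top. We write $\CI=\CI_0$ and, when $d=1$, $\CI_2=\CI_{(0,2)}$.

Fix $\alpha\in\mathbb{R}$. The degrees $\deg_0$ and $\deg_1$ are additive over products and satisfy
\begin{gather*}
\deg_iX^k=|k|,\qquad \deg_i\Xi_0=\alpha,\qquad \deg_i\CI_a(\tau)=\deg_i\tau+2-|a|,\\
\deg_0\Xi_1=\alpha+\tfrac{d+2}{2},\qquad \deg_1\Xi_1=\alpha .
\end{gather*}
Thus $\deg_1\le\deg_0$, with equality on trees without $\Xi_1$.

An equation determines, through a normal rule \cite[Section 5]{BHZ}, a set $T_0$ of trees without $\Xi_1$. We use only the following properties of this set. It contains $\Xi_0$, it is stable under deleting branches and changing node decorations, and $\CI_a(\tau)\in T_0$ implies $\tau\in T_0$. Let $T_1\supset T_0$ consist of the trees obtained from those of $T_0$ by changing at most one $\Xi_0$ into $\Xi_1$. It has the same properties. We write $\CT_0$ and $\CT_1$ for the linear spans.

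For \eqref{eq:quasi} one has $d=1$, and subcriticality means that $\alpha>-2$. The set $T_0$ is the smallest one which contains
\begin{equation}\label{eq:rule}
X^k\Xi_0,\qquad X^k\prod_{i=1}^n\CI(\tau_i),\qquad X^k\,\CI_2(\tau)\prod_{i=1}^n\CI(\tau_i)
\end{equation}
for all $k$, all $n\ge0$ and all $\tau,\tau_i\in T_0$. We call this \emph{the quasilinear case}. The next condition, on the preparation map $R$ of Section~\ref{sec:models}, is \cite[Assumption 2]{BN}.

\begin{assumption}\label{ass:R}
In the quasilinear case, for all $\tau,\tau_i\in T_0$, the element $(R-\id)\big[\CI_2(\tau)\prod_i\CI(\tau_i)\big]$ is a linear combination of products $\prod_j\CI(\sigma_j)$ with $\sigma_j\in T_0$.
\end{assumption}

\begin{definition}
The map $D_\Xi$ is the derivation of $\CT$ such that
\[
D_\Xi X_j=0,\qquad D_\Xi\Xi_0=\Xi_1,\qquad D_\Xi\Xi_1=0,\qquad D_\Xi\CI_a(\tau)=\CI_a(D_\Xi\tau).
\]
The linear map $\CQ_0$ kills the trees which contain $\Xi_1$ and fixes all other trees.
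\end{definition}

Note that $D_\Xi$ maps $\CT_0$ into the span of $T_1\setminus T_0$, and that $\CQ_0$ maps $\CT_1$ onto $\CT_0$. We call a multi-index $a$ \emph{regular} if
\[
\deg_0\CI_a(\sigma)>0\qquad\text{whenever}\qquad \CI_a(\sigma)\in T_1\setminus T_0 .
\]
In the quasilinear case $a=0$ is regular, because an induction on \eqref{eq:rule} shows that all trees of $T_0$ have degree greater than $-2$. For other equations one may use the following condition, which is \cite[Assumption 3]{BN}. It is not needed for the main theorem.

\begin{assumption}\label{ass:deg}
Every $a\in\mathbb{N}^{d+1}$ is regular.
\end{assumption}

\section{Renormalised models}\label{sec:models}

The material up to Lemma~\ref{lem:model} is standard \cite{reg,BR18}. Let $\CT^+$ be the free commutative algebra generated by the $X_j$ and by symbols $\CI^+_a(\tau)$, for the trees $\tau$ with $\deg_0\CI_a(\tau)>0$. We put $\CI_a^+(\tau)=0$ for all other trees and extend $\CI_a^+$ linearly. The coaction $\Delta_0:\CT\to\CT\otimes\CT^+$ is the multiplicative map given by
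\begin{gather*}
\Delta_0X_j=X_j\otimes\one+\one\otimes X_j,\qquad \Delta_0\Xi_i=\Xi_i\otimes\one,\\
\Delta_0\CI_a(\tau)=(\CI_a\otimes\id)\Delta_0\tau+\sum_{\ell,m}\frac{X^\ell}{\ell!}\otimes\frac{X^m}{m!}\,\CI^+_{a+\ell+m}(\tau).
\end{gather*}

\begin{definition}\label{def:prep}
A \emph{preparation map} is a linear map $R:\CT\to\CT$ which preserves $\CT_0$ and $\CT_1$, fixes polynomials, noises and planted trees, and has the following properties.
\begin{enumerate}
\item[(R1)] For each tree $\tau$, the trees occurring in $R\tau-\tau$ have fewer noises than $\tau$.
\item[(R2)] $(R\otimes\id)\Delta_0=\Delta_0R$ on $\CT_1$.
\item[(R3)] $RD_\Xi=D_\Xi R$ on $\CT_0$.
\end{enumerate}
\end{definition}

The definition in \cite{BN} also asks that $R$ does not lower $\deg_1$ and that it commutes with a second coaction. We use neither condition. From now on $R$ is fixed and does not depend on the noise.

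For a character $g$ of $\CT^+$, set $\Gamma_g=(\id\otimes g)\Delta_0$. By the binomial formula, $\Gamma_g$ is the multiplicative map which fixes the noises and satisfies
\begin{equation}\label{eq:Gg}
\Gamma_gX_j=X_j+g(X_j)\one,\qquad
\Gamma_g\CI_a(\tau)=\CI_a(\Gamma_g\tau)+\sum_k\frac{\Gamma_gX^k}{k!}\,g\big(\CI^+_{a+k}(\tau)\big).
\end{equation}
So $\Gamma_g$ only deletes branches and changes node decorations. It is unitriangular, hence invertible, if trees are ordered by their number of edges and then by their total node decoration. Let $\CG$ be the group generated by the maps $\Gamma_g$. Every $G\in\CG$ has the following properties.
\begin{enumerate}
\item[(G1)] $G$ is multiplicative, fixes the noises, and maps each of $\bar\CT$, $\CT_0$, $\CT_1$ onto itself.
\item[(G2)] $G\CI_a(\tau)-\CI_a(G\tau)$ is a polynomial, for all $a$ and $\tau$.
\item[(G3)] $GR=RG$ on $\CT_1$.
\end{enumerate}
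Indeed, they hold for $\Gamma_g$ by \eqref{eq:Gg} and (R2), and they pass to products and inverses.

Fix smooth functions $\xi$ and $\delta\xi$, and a compactly supported integrable kernel $K$. We denote Taylor remainders by
\[
\Rem_x^\gamma\varphi=\varphi-\sum_{|k|<\gamma}\frac{(\cdot-x)^k}{k!}\,\partial^k\varphi(x).
\]
The renormalised model is $\Pi_x=\hat\Pi_xR$, where $\hat\Pi_x:\CT\to C^\infty(\mathbb{R}^{d+1})$ is multiplicative and
\begin{equation}\label{eq:model}
\begin{gathered}
\hat\Pi_xX_j=(\cdot-x)_j,\qquad \hat\Pi_x\Xi_0=\xi,\qquad \hat\Pi_x\Xi_1=\delta\xi,\\
\hat\Pi_x\CI_a(\tau)=\Rem_x^{\deg_0\CI_a(\tau)}\big(\partial^aK*\Pi_x\tau\big).
\end{gathered}
\end{equation}
Define the \emph{size} of a tree as the pair (number of noises, number of edges), ordered lexicographically. If $\CI_a(\sigma)$ is a factor of $\tau$, then by (R1) the trees in $R\sigma$ have smaller size than $\tau$. The recursion therefore terminates.

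Let $f_x$ be the character given on the generators of $\CT^+$ by $f_x(X_j)=-x_j$ and $f_x(\CI_a^+(\tau))=-(\partial^aK*\Pi_x\tau)(x)$. The last identity of \eqref{eq:model} then takes a form which is linear in $\tau$:
\begin{equation}\label{eq:linear}
\hat\Pi_x\CI_a(\tau)=\partial^aK*\Pi_x\tau+\sum_k\frac{(\cdot-x)^k}{k!}\,f_x\big(\CI^+_{a+k}(\tau)\big).
\end{equation}
The re-expansion map is $\Gamma_{yx}=\Gamma_{f_y}^{-1}\Gamma_{f_x}\in\CG$. For completeness we include the proof of its basic property.

\begin{lemma}\label{lem:model}
One has $\hat\Pi_y\Gamma_{yx}=\hat\Pi_x$ on $\CT_1$.
\end{lemma}

\begin{proof}
The map $\hat\PPi=\hat\Pi_x\Gamma_{f_x}^{-1}$ is multiplicative. It sends $X_j$ to the $j$-th coordinate function, $\Xi_0$ to $\xi$ and $\Xi_1$ to $\delta\xi$. Apply it to \eqref{eq:Gg} with $g=f_x$, and compare with \eqref{eq:linear}. For $\sigma=\Gamma_{f_x}\tau\in\CT_1$ this gives
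\[
\hat\PPi\,\CI_a(\sigma)=\partial^aK*\hat\Pi_xR\tau=\partial^aK*\hat\PPi R\sigma,
\]
by (G3). These relations determine $\hat\PPi$ on $\CT_1$, and they do not involve $x$.
\end{proof}

\begin{remark}\label{rem:dictionary}
Our $\Pi_x$, $\hat\Pi_x$, $f_x$ and $\Gamma_{yx}$ carry the superscript $R,0$ in \cite{BN}. The results there are stated for a second model $\Pi_x^{R,1}=\hat\Pi_x^{R,1}R$, defined by \eqref{eq:model} with $\deg_1$ in place of $\deg_0$. The two degrees agree on $T_0$, so the two models agree on $\CT_0$. Since the statements evaluate the second model only on $\CT_0$, they are unchanged when written with $\Pi_x$ and $\hat\Pi_x$.
\end{remark}

The definition of $d\Gamma_{yx}$ involves one more multiplicative map, $\hat\Delta_0:\CT\to\CT\otimes\CT^+$. It is given by $\hat\Delta_0X_j=X_j\otimes\one$, $\hat\Delta_0\Xi_i=\Xi_i\otimes\one$ and
\[
\hat\Delta_0\CI_a(\tau)=(\CI_a\otimes\id)\hat\Delta_0\tau-\sum_{|k|\ge\deg_1\CI_a(\tau)}\frac{X^k}{k!}\otimes\mathcal{M}^+(\CI^+_{a+k}\otimes\id)\hat\Delta_0\tau,
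\]
where $\mathcal{M}^+$ is the product of $\CT^+$. It enters only through $H_x=(\id\otimes f_x)\hat\Delta_0$. Since $f_x$ is a character, $H_x$ is the multiplicative map which fixes the $X_j$ and the noises and satisfies
\begin{equation}\label{eq:H}
H_x\CI_a(\tau)=\CI_a(H_x\tau)-\sum_{|k|\ge\deg_1\CI_a(\tau)}\frac{X^k}{k!}\,f_x\big(\CI^+_{a+k}(H_x\tau)\big).
\end{equation}

Let $\tau\in\CT_0$. If $\xi$ is replaced by $\xi+t\,\delta\xi$, then $\hat\Pi_x\tau$ and $\Pi_x\tau$ become polynomials in $t$ with smooth coefficients. Their derivatives at $t=0$ are the Malliavin derivatives $\delta\hat\Pi_x\tau$ and $\delta\Pi_x\tau$.

\begin{proposition}\label{prop:derivative}
The map $H_x$ belongs to $\CG$ and is the identity on $\CT_0$. Moreover,
\begin{equation}\label{eq:derivative}
\delta\hat\Pi_x=\hat\Pi_xH_xD_\Xi\qquad\text{on }\CT_0 .
\end{equation}
\end{proposition}

\begin{proof}
For a tree $\tau$, every tree $\rho$ occurring in $H_x\tau$ satisfies
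\begin{equation}\label{eq:between}
\deg_1\tau\le\deg_0\rho\le\deg_0\tau .
\end{equation}
Indeed, this holds for $X_j$ and $\Xi_i$, and it passes to products. It also passes from $\tau$ to $\CI_a(\tau)$, because it confines the sum in \eqref{eq:H} to $\deg_1\CI_a(\tau)\le|k|<\deg_0\CI_a(\tau)$. This range is empty for $\tau\in T_0$, so $H_x=\id$ on $\CT_0$. The same range shows that \eqref{eq:H} is the recursion \eqref{eq:Gg} for the character
\[
h(X_j)=0,\qquad h\big(\CI_a^+(\tau)\big)=
\begin{cases}-f_x\big(\CI_a^+(H_x\tau)\big)&\text{if }\deg_1\CI_a(\tau)\le0,\\ 0&\text{otherwise.}\end{cases}
\]
Hence $H_x=\Gamma_h\in\CG$.

We prove \eqref{eq:derivative} by induction on the size. As $H_x=\id$ on $\CT_0$, both sides obey the Leibniz rule $L(\tau\tau')=L\tau\cdot\hat\Pi_x\tau'+\hat\Pi_x\tau\cdot L\tau'$. They agree on $X^k$ and $\Xi_0$, so it remains to treat a factor $\CI_a(\sigma)\in T_0$. The induction hypothesis, (R3) and (G3) give
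\[
\delta\Pi_x\sigma=\delta\hat\Pi_xR\sigma=\hat\Pi_xH_xD_\Xi R\sigma=\Pi_xH_xD_\Xi\sigma .
\]
Put $\gamma=\deg_0\CI_a(\sigma)$. All trees in $\CI_a(D_\Xi\sigma)$ have $\deg_1$ equal to $\gamma$, so the sum in \eqref{eq:H} cancels the terms $|k|\ge\gamma$ of \eqref{eq:linear}. Therefore
\begin{align*}
\hat\Pi_xH_x\CI_a(D_\Xi\sigma)
&=\partial^aK*\Pi_xH_xD_\Xi\sigma+\sum_{|k|<\gamma}\frac{(\cdot-x)^k}{k!}\,f_x\big(\CI^+_{a+k}(H_xD_\Xi\sigma)\big)\\
&=\Rem_x^\gamma\big(\partial^aK*\delta\Pi_x\sigma\big)=\delta\hat\Pi_x\CI_a(\sigma).
\end{align*}
In the second equality we used the lower bound in \eqref{eq:between}: for $|k|<\gamma$, no tree of $H_xD_\Xi\sigma$ is killed by $\CI^+_{a+k}$.
\end{proof}

\section{Algebraic identities}\label{sec:identities}

We first recall the objects of \cite[Definition 4.3 and Theorem 4.6]{BN}.

\begin{definition}
On $\CT_0$, set
\begin{gather*}
d\Gamma_{yx}=\CQ_0(\Gamma_{yx}\otimes f_x)\hat\Delta_0D_\Xi=\CQ_0\,\Gamma_{yx}H_xD_\Xi,\\
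F_{xy}=\delta\Pi_x-\Pi_y\,d\Gamma_{yx},\qquad \hat F_{xy}=\delta\hat\Pi_x-\hat\Pi_y\,d\Gamma_{yx}.
\end{gather*}
\end{definition}

The following lemma removes the projection.

\begin{lemma}\label{lem:commutator}
For every $G\in\CG$, one has $\CQ_0GD_\Xi=GD_\Xi-D_\Xi G$ on $\CT_0$.
\end{lemma}

\begin{proof}
Let $E$ be either of the maps $(\id-\CQ_0)GD_\Xi$ and $D_\Xi G$. Then, on $T_0$,
\[
EX^k=0,\qquad E\Xi_0=\Xi_1,\qquad E\CI_a(\tau)=\CI_a(E\tau),\qquad E(\tau\sigma)=E\tau\cdot G\sigma+G\tau\cdot E\sigma .
\]
The first two relations follow from (G1). The third follows from (G2), because $\id-\CQ_0$ and $D_\Xi$ both commute with $\CI_a$ and kill polynomials. The fourth is the Leibniz rule for $D_\Xi$; here multiplication by $G\tau$ or $G\sigma$ commutes with $\CQ_0$, since these elements do not contain $\Xi_1$. The four relations determine $E$, so the two maps are equal.
\end{proof}

\begin{theorem}\label{thm:closed}
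For every preparation map $R$, one has on $\CT_0$
\begin{equation}\label{eq:closed}
\hat F_{xy}=\hat\Pi_yD_\Xi\Gamma_{yx},\qquad F_{xy}=\hat F_{xy}R=\Pi_yD_\Xi\Gamma_{yx}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:commutator} to $G=\Gamma_{yx}H_x$. Since $H_x=\id$ on $\CT_0$, we obtain
\begin{equation}\label{eq:dGamma}
d\Gamma_{yx}=\Gamma_{yx}H_xD_\Xi-D_\Xi\Gamma_{yx}.
\end{equation}
By Lemma~\ref{lem:model} and \eqref{eq:derivative}, $\hat\Pi_y\Gamma_{yx}H_xD_\Xi=\delta\hat\Pi_x$. This gives the first identity. By (G3) and (R3), every map on the right of \eqref{eq:dGamma} commutes with $R$, which gives the other two.
\end{proof}

Three rules can be read off from \eqref{eq:closed}, using (G1), (G2) and Lemma~\ref{lem:model}. For trees $\tau\sigma$ and $\CI_a(\tau)$ in $T_0$,
\begin{gather}
\hat F_{xy}X^k=0,\qquad \hat F_{xy}\Xi_0=\delta\xi,\label{eq:base}\\
\hat F_{xy}(\tau\sigma)=\hat F_{xy}\tau\cdot\hat\Pi_x\sigma+\hat\Pi_x\tau\cdot\hat F_{xy}\sigma,\label{eq:leibniz}\\
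\hat F_{xy}\CI_a(\tau)=\hat\Pi_y\CI_a(D_\Xi\Gamma_{yx}\tau).\label{eq:planted}
\end{gather}
The trees occurring in $\CI_a(D_\Xi\Gamma_{yx}\tau)=D_\Xi\Gamma_{yx}\CI_a(\tau)$ belong to $T_1\setminus T_0$. If $a$ is regular, the right-hand side of \eqref{eq:planted} is therefore a sum of Taylor remainders at $y$ of positive order. Hence
\begin{equation}\label{eq:vanish}
\big(\hat F_{xy}\CI_a(\tau)\big)(y)=0\qquad\text{if $a$ is regular.}
\end{equation}

The two theorems on the diagonal follow from these rules, independently of each other. For the first, let $\partial_\Xi$ be the partial derivative with respect to the generator $\Xi_0$, all other generators being treated as constants. It removes a noise from the root, and it kills the trees which have no noise there.

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:deg}, for every preparation map $R$ and every $\tau\in\CT_0$,
\[
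(\hat F_{xy}\tau)(y)=\delta\xi(y)\,\big(\hat\Pi_x\partial_\Xi\tau\big)(y),\qquad
(F_{xy}\tau)(y)=\delta\xi(y)\,\big(\hat\Pi_x\partial_\Xi R\tau\big)(y).
\]
In particular, $(\Pi_y\,d\Gamma_{yx}\tau)(y)=(\delta\Pi_x\tau)(y)$ if no tree of $R\tau$ has a noise at the root.
\end{theorem}

\begin{proof}
Both sides of the first identity obey the Leibniz rule \eqref{eq:leibniz} at the point $y$. They agree on generators by \eqref{eq:base} and \eqref{eq:vanish}. The second identity is the first one applied to $R\tau$.
\end{proof}

\begin{remark}\label{rem:noise}
In \cite[Theorem 4.5]{BN} both right-hand sides are stated to be zero. The term in $\delta\xi$ cannot be omitted in general, since $d\Gamma_{yx}\Xi_0=\CQ_0\Xi_1=0$ whereas $\delta\Pi_x\Xi_0=\delta\xi$. It corresponds to the noise term in the formula of \cite{LOTT}. The omission does not affect the main theorem of \cite{BN}, to which we now turn.
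\end{remark}

\begin{theorem}[{\cite[Theorem 4.6]{BN}}]\label{thm:main}
In the quasilinear case, let $R$ be a preparation map satisfying Assumption~\ref{ass:R}. Then for all $\tau,\tau_1,\dots,\tau_n\in\CT_0$,
\[
\Big(F_{xy}\Big[\CI_2(\tau)\prod_{i=1}^n\CI(\tau_i)\Big]\Big)(y)
=\big(\hat F_{xy}\CI_2(\tau)\big)(y)\,\prod_{i=1}^n\big(\hat\Pi_x\CI(\tau_i)\big)(y).
\]
\end{theorem}

\begin{proof}
Since $a=0$ is regular, \eqref{eq:leibniz} and \eqref{eq:vanish} show that $(\hat F_{xy}P)(y)=0$ for every product $P=\prod_j\CI(\sigma_j)$ with $\sigma_j\in\CT_0$. Take $P=\prod_i\CI(\tau_i)$ and $A=\CI_2(\tau)P$. By Assumption~\ref{ass:R}, $RA-A$ is a linear combination of such products. Hence, by \eqref{eq:closed} and \eqref{eq:leibniz},
\[
(F_{xy}A)(y)=(\hat F_{xy}RA)(y)=(\hat F_{xy}A)(y)=\big(\hat F_{xy}\CI_2(\tau)\big)(y)\,(\hat\Pi_xP)(y).\qedhere
\]
\end{proof}

The remaining factor is identified on the diagonal in \cite[Corollary 4.7]{BN}. The identity in fact holds at every point.

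\begin{corollary}\label{cor:derivative}
In the quasilinear case, $\hat F_{xy}\CI_2(\tau)=\partial_1^2\hat F_{xy}\CI(\tau)$ for every $\tau\in\CT_0$.
\end{corollary}

\begin{proof}
Since $\partial^a\Rem_y^\gamma=\Rem_y^{\gamma-|a|}\partial^a$, the definition \eqref{eq:model} gives $\hat\Pi_y\CI_a=\partial^a\hat\Pi_y\CI$. Insert this in \eqref{eq:planted}.
\end{proof}

As $R$ fixes planted trees, the hats can be dropped on them. Theorem~\ref{thm:main} and Corollary~\ref{cor:derivative} together are therefore formula \eqref{eq:intro-main}.

\begin{remark}
The other expression which has to be controlled in the reconstruction argument of \cite{LOTT} is $d\Gamma_{yx}-\Gamma_{yz}\,d\Gamma_{zx}$, computed for trees in \cite[Proposition 4.9]{BN}. By \eqref{eq:dGamma} and $\Gamma_{yz}\Gamma_{zx}=\Gamma_{yx}$, it is also given by a commutator:
\[
d\Gamma_{yx}-\Gamma_{yz}\,d\Gamma_{zx}=(\Gamma_{yz}D_\Xi-D_\Xi\Gamma_{yz})\,\Gamma_{zx}.
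\]
\end{remark}

\end{document}
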